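\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,euscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\msl}{\mathfrak{sl}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bG}{\mathbb G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\Fl}{\EuScript F}

\begin{document}

\title{$\bG_a^M$ degeneration of flag varieties of depth two}
\author{Claude}
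\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple Lie group of any type and let $P$ be a parabolic subgroup
whose unipotent radical is two-step nilpotent. We prove that the dual PBW-graded
modules attached to $G/P$ form a finitely generated normal Gorenstein algebra
with rational singularities. For all sufficiently divisible highest weights, the
degenerate flag variety is a flat degeneration of the classical one and its
ideal is generated by the degenerate Pl\"ucker relations. For orthogonal
Grassmannians no divisibility is needed. We also prove flatness for all the
adjoint varieties of types $F_4$, $E_6$, $E_7$, $E_8$. In the last two cases the
Pl\"ucker relations of the minimal embedding do not define the degenerate
variety, even as a set.
\end{abstract}

\maketitle

\section*{Introduction}
Let $G$ be a simply connected simple complex Lie group and let
$\Fl_\la\subset\bP(V_\la)$ be the orbit of the highest weight line. On the
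associated graded space $V^a_\la$ of the PBW filtration the lowering operators
commute, so they generate a vector group $\bG_a^M$. Feigin \cite{Fe1} introduced
the closure $\Fl^a_\la\subset\bP(V_\la^a)$ of the $\bG_a^M$-orbit of the highest
weight line. For $G=SL_n$ he proved, in multi-homogeneous form, the following
two statements.
\begin{itemize}
\item[(A)] The coordinate ring of $\Fl^a_\la$ is
$\bigoplus_{m\ge0}(V^a_{m\la})^*$, and $\Fl^a_\la$ is a flat degeneration of
$\Fl_\la$.
\item[(B)] The ideal of $\Fl_\la^a$ is generated by the parts of lowest PBW degree
of the Pl\"ucker relations.
\end{itemize}
He asked about the other types, and in particular about the generalized
Grassmannians with non-abelian unipotent radical.

Both statements are known in type $C$ (\cite{FFoL}, \cite{FFiL}, \cite{Ba}). In
types $A$ and $C$ the degenerate flag varieties are normal, have rational
singularities, and are isomorphic to Schubert varieties (\cite{FF}, \cite{FFiL},
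\cite{CL}). Monomial bases give (A) for $G_2$ and $D_4$ (\cite{G1}, \cite{G2}),
for $B_3$ \cite{BKu}, and for the multiples of certain fundamental weights
(\cite{BD}, \cite{BKu}). The obvious orthogonal analogue of the type $A$ variety
is reducible \cite{BF}, and the degenerations of \cite{EFFS} make the nilpotent
radical only partially abelian. We refer to \cite{Fe2} for a survey.

In this paper we treat, uniformly in all types, the varieties $G/P$ of
\emph{depth two}, that is, those for which the unipotent radical of $P$ is
two-step nilpotent. This class contains all orthogonal and symplectic
Grassmannians with non-abelian radical and all adjoint varieties of rank at least
two. It also contains $F_4/P_4$, $E_6/P_3$, $E_6/P_{1,6}$, $E_7/P_2$, $E_7/P_6$
and $E_8/P_1$. We prove that the algebra $\bigoplus_\la(V_\la^a)^*$ is finitely
generated, normal and Gorenstein, with rational singularities, and that (A) and
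(B) hold for all sufficiently divisible $\la$ (Theorem \ref{main}). As far as we
know, no flat $\bG_a^M$ degeneration of a flag variety of type $E_8$ has appeared
in the literature.

We then examine the divisibility assumption. For orthogonal Grassmannians it can
be dropped, and the ideal has a quadratic Gr\"obner basis (Theorem \ref{orth}).
So (A) and (B) hold for all Grassmannians of classical groups. In general the
assumption cannot be dropped, for two different reasons. For the adjoint
representations of $E_7$ and $E_8$, statement (A) is true and (B) is false
(Theorem \ref{adj}). For $E_7/P_2$ and $E_8/P_1$, statement (A) fails for every
odd multiple of the fundamental weight (Proposition \ref{odd}), although it holds
for all sufficiently divisible multiples.

Our main tool is a symmetry of $V_\la^a$ that is not visible in its definition.
In depth two the PBW degree can be read off from the restriction of $V_\la$ to a
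symmetric subgroup $K\subset G$. This identifies the PBW degeneration with a
contraction of a $K$-action in the sense of Popov \cite{Po}. The argument does
not reach depth three. In particular, we do not decide whether
$\bigoplus_\la(V_\la^a)^*$ is finitely generated for the complete flag varieties
of types $F_4$ and $E_n$.

The plan of the paper is as follows.\\
\noindent Section $1$ contains the notation and the classical facts we use.\\
\noindent Section $2$ describes the degenerate coordinate rings and Pl\"ucker
relations in arbitrary type.\\
\noindent Section $3$ contains the statements of the results and examples.\\
\noindent The general theorem is proved in Section $4$. Sections $5$ and $6$ deal
with orthogonal Grassmannians and adjoint varieties.

\section{The classical case}
\subsection{Notations}
Let $\g$ be the Lie algebra of $G$. We fix Cartan and Borel subalgebras
$\mathfrak h\subset\mathfrak b$ and number the simple roots $\al_i$ and the
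fundamental weights $\om_i$ as in Bourbaki. The highest root is $\theta$. The
irreducible module $V_\la$ has highest weight vector $v_\la$.

Fix a nonempty set $J$ of nodes of the Dynkin diagram. Define
$\nu\in\mathfrak h$ by $\al_i(\nu)=1$ for $i\in J$ and $\al_i(\nu)=0$ otherwise.
Let $\g=\bigoplus\g_i$ be the eigenspace decomposition of $\mathrm{ad}\,\nu$, and
let $P=P_J$ be the parabolic subgroup with Lie algebra $\bigoplus_{i\ge0}\g_i$.
We set
\[
\fu=\bigoplus_{i<0}\g_i,\qquad M=\dim\fu=\dim G/P,\qquad
\Lambda=\bigoplus_{i\in J}\bZ_{\ge0}\,\om_i .
\]
The \emph{depth} of $P$ is $\theta(\nu)$. It equals the nilpotency class of $\fu$.

\subsection{Coordinate rings and Pl\"ucker relations}
The Cartan product makes
\[
Q=\bigoplus_{\la\in\Lambda}V_\la^*=\bC[G]^{[P,P]}
\]
a finitely generated factorial algebra. It has rational singularities \cite{KR}.
Being Cohen--Macaulay and factorial, it is Gorenstein. For $0\ne\la\in\Lambda$
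let $I_\la\subset S(V_\la^*)$ be the ideal of $\Fl_\la$. By Kostant's theorem it is
generated by the space of Pl\"ucker relations
\[
R_\la=\ker\bigl(S^2V_\la^*\to V_{2\la}^*\bigr).
\]

We will use the following result; see \cite{Po} and \cite[Theorem D.5]{Ti}.

\begin{thm}\label{popov}
Let a connected reductive group $K$ act rationally on a commutative
$\bC$-algebra $A$, and let $U\subset K$ be a maximal unipotent subgroup. Then $A$
is a finitely generated normal domain with rational singularities if and only if
$A^U$ is.
\end{thm}

\section{Abelian degenerations}
In this section the depth is arbitrary. For $\la\in\Lambda$ put
\[
F_s=\mathrm{span}\{x_1\cdots x_iv_\la:\ i\le s,\ x_1,\dots,x_i\in\g\},\qquad
V_\la^a=\bigoplus_{s\ge0}F_s/F_{s-1}.
\]
Since $P$ preserves the line $\bC v_\la$, the PBW theorem shows that $F_s$ is
spanned by the vectors $x^iv_\la$ with $x\in\fu$ and $i\le s$. The elements of
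$\fu$ induce commuting operators of degree one on $V_\la^a$. The variety
$\Fl^a_\la$ is the closure of the orbit $\{\exp(x)[v_\la]:x\in\fu\}$ in
$\bP(V^a_\la)$.

We identify $\varphi\in V_\la^*$ with the polynomial $\varphi(\exp(x)v_\la)$ on
$\fu$. The product in $Q$ becomes the product of polynomials. The functional
$\varphi$ vanishes on $F_{s-1}$ if and only if its polynomial has no terms of
degree less than $s$. In this case the part of degree $s$ is
$\bar\varphi(\exp(x)v_\la)$, where $\bar\varphi\in(F_s/F_{s-1})^*$ is the class of
$\varphi$ and the exponential is computed in $V_\la^a$. Thus $(V^a_\la)^*$ is the
span of the lowest homogeneous parts of the polynomials from $V_\la^*$.
Multiplication of polynomials defines the graded domains
\[
Q^a=\bigoplus_{\la\in\Lambda}(V^a_\la)^*,\qquad
Q^a_\la=\bigoplus_{m\ge0}(V^a_{m\la})^*\quad(\la\neq0).
\]
The algebra $Q^a$ is the associated graded algebra of $Q$ for the order of
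vanishing at the origin. The homogeneous coordinate ring of $\Fl_\la^a$ is the
subalgebra of $Q^a_\la$ generated by $(V_\la^a)^*$.

The order of vanishing induces a filtration on $S(V_\la^*)$ with associated
graded algebra $S((V_\la^a)^*)$.

\begin{dfn}
The \emph{degenerate Pl\"ucker relations} are the elements of
$R^a_\la=\mathrm{gr}\,R_\la$. This is the span of the parts of lowest PBW degree
of the Pl\"ucker relations. A nonzero weight $\la\in\Lambda$ is called
\emph{flat} if $Q^a_\la$ is generated in degree one.
\end{dfn}

\begin{lem}\label{flat}
If $\la$ is flat, then {\rm(A)} holds: the coordinate ring of $\Fl^a_\la$ is
$Q^a_\la$, and there is a flat family of subschemes of projective space over the
affine line with fibers $\Fl^a_\la$ at zero and $\Fl_\la$ elsewhere. Moreover,
$R^a_\la$ is the space of all quadrics vanishing on $\Fl^a_\la$. In particular, if
$Q^a_\la$ is Koszul, then {\rm(A)} and {\rm(B)} hold.
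\end{lem}
\begin{proof}
The lowest part of a relation between polynomials is a relation between their
lowest parts. Hence $\mathrm{gr}\,I_\la$ lies in the ideal of $\Fl^a_\la$. If
$\la$ is flat, both ideals have codimension $\dim V_{m\la}$ in degree $m$, so they
coincide. The family is the Gr\"obner degeneration of $I_\la$ to
$\mathrm{gr}\,I_\la$; see \cite[Theorem 15.17]{E}. Finally, a Koszul algebra is
generated in degree one and has quadratic relations.
\end{proof}

\section{Pl\"ucker relations and coordinate rings: the depth two case}
Here we formulate the results; they are proved in Sections $4$--$6$. From now on
$P$ has depth two. Thus $J$ is either one node with coefficient $2$ in $\theta$,
or two nodes with coefficient $1$. In the exceptional types the list is
\begin{gather*}
G_2:\ \{2\};\qquad F_4:\ \{1\},\{4\};\qquad E_6:\ \{2\},\{3\},\{5\},\{1,6\};\\
E_7:\ \{1\},\{2\},\{6\};\qquad E_8:\ \{1\},\{8\}.
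\end{gather*}

\subsection{The general theorem}
\begin{thm}\label{main}
Let $G$ be a simple group of any type and let $P$ have depth two.
\begin{enumerate}
\item The algebra $Q^a$ is finitely generated, normal and Gorenstein, and it has
rational singularities.
\item There is an integer $e\ge1$ with the following property. If $\la=m\la_0$,
where $0\neq\la_0\in e\Lambda$ and $m\ge M$, then $Q_\la^a$ is Koszul. Hence
$\Fl^a_\la$ is a flat degeneration of $\Fl_\la$, its coordinate ring is
$Q_\la^a$, and its ideal is generated by the degenerate Pl\"ucker relations.
\item For every flat $\la$, the variety $\Fl^a_\la$ is projectively normal and has
rational singularities. For $n\ge0$ and $i>0$,
\[
H^0(\Fl^a_\la,\mathcal O(n))=(V^a_{n\la})^*,\qquad H^i(\Fl^a_\la,\mathcal O(n))=0.
\]
\end{enumerate}
\end{thm}

The theorem comes from the following description of the PBW filtration. Let
\[
\fk=\g_{-2}\oplus\g_0\oplus\g_2 .
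\]
This is the fixed subalgebra of an involution of $\g$. Let $K\subset G$ be the
corresponding connected reductive subgroup. Highest weights of $K$-modules are
taken with respect to $\mathfrak b\cap\fk$. We define two gradings of $V_\la$:
\begin{itemize}
\item $V_\la^{(n)}$ is the eigenspace of $\nu$ with eigenvalue $\la(\nu)-n$;
\item $V_{\la,j}$ is the sum of the irreducible $K$-submodules whose highest weight
$\mu$ satisfies $\mu(\nu)=\la(\nu)-j$.
\end{itemize}
Then $V_\la$ is the direct sum of the spaces
$V^{(n)}_{\la,j}=V_\la^{(n)}\cap V_{\la,j}$, with $n\equiv j\pmod 2$.

\begin{prop}\label{key}
For all $\la\in\Lambda$ and $s\ge0$ one has
$F_s=\bigoplus_{n+j\le2s}V^{(n)}_{\la,j}$.
\end{prop}

In particular, the graded character of $V_\la^a$ is determined by the branching
from $G$ to $K$.

\begin{example}
Let $\g=\msl_3$ and $\la=\om_1+\om_2$, so that $\fk=\mathfrak{gl}_2$. The
$K$-module $V_\la$ is the sum of a triplet with $j=0$, two doublets with $j=1$
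and a singlet with $j=2$. The graded dimension of $V^a_\la$ is
$(1+q+q^2)+2(q+q^2)+q^2=1+3q+4q^2$.
\end{example}

\subsection{Orthogonal Grassmannians}
\begin{thm}\label{orth}
Let $\g=\so_N$, $k\ge2$ and $N\ge2k+3$. Then $\om_k$ is flat and the ideal of
$\Fl^a_{\om_k}$ has a Gr\"obner basis consisting of degenerate Pl\"ucker
relations. Statements {\rm(A)} and {\rm(B)} hold for $\la=m\om_k$ and all $m\ge1$.
\end{thm}

The remaining fundamental weights of $\so_N$ give quadrics and spinor varieties.
These have depth one, after replacing $\so_{2n+1}$ by $\so_{2n+2}$ in the spinor
case, which does not change the order of vanishing at a point. For them
$Q^a\simeq Q$.

\subsection{Exceptional types}
\begin{thm}\label{adj}
Let $\g$ be of type $F_4$, $E_6$, $E_7$ or $E_8$.
\begin{enumerate}
\item The weights $m\theta$, $m\ge1$, are flat, and Theorem \ref{main} holds for
the adjoint variety with $e=1$.
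\item In types $E_7$ and $E_8$ the zero set of $R^a_\theta$ is strictly larger than
$\Fl^a_\theta$. In type $E_8$ it contains a linear subspace $\bP^{132}$, whereas
$\dim\Fl^a_\theta=57$.
\end{enumerate}
\end{thm}

Thus the factor $m$ in Theorem \ref{main} cannot be omitted. Neither can the
factor $e$:

\begin{prop}\label{odd}
Let $\om=\om_2$ in type $E_7$ or $\om=\om_1$ in type $E_8$. For every odd $m$ the
varieties $\Fl^a_{m\om}$ and $\Fl_{m\om}$ have different Hilbert polynomials.
\end{prop}

We have not determined the least possible $e$ in these two cases.

\section{Coordinate rings and the symmetric subgroup}
\subsection{The action of $K$}
\begin{proof}[Proof of Proposition \ref{key}]
The subspace $\g_{-2}$ is central in $\fu$. Hence $F_s$ is spanned by the vectors
\begin{equation}\label{mon}
z_1\cdots z_c\,x_1\cdots x_i\,v_\la,\qquad z_r\in\g_{-2},\quad x_r\in\g_{-1},
\end{equation}
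with $i+c\le s$. Let $\Phi_j$ be the span of the vectors \eqref{mon} with $i\le j$
and arbitrary $c$. The vector \eqref{mon} lies in $V_\la^{(n)}$ with $n=i+2c$, and
then $i+c=(n+i)/2$. Therefore
\[
F_s\cap V_\la^{(n)}=\Phi_{2s-n}\cap V_\la^{(n)} .
\]
It remains to show that $\Phi_j=\bigoplus_{i\le j}V_{\la,i}$.

Put $W=\bigoplus_{n\le j}V^{(n)}_\la$. Then $W\subset\Phi_j$, and
$x_1\cdots x_iv_\la\in W$ for $i\le j$. So $\Phi_j=\mathrm U(\g_{-2})W$. The space
$W$ is stable under $\g_0\oplus\g_2$, hence $\Phi_j=\mathrm U(\fk)W$. Decompose
$V_\la$ into irreducible $K$-modules. Since $\nu\in\fk$, the space $W$ is the sum
of its intersections with the summands. The largest eigenvalue of $\nu$ on a
summand with highest weight $\mu$ is $\mu(\nu)$. So this summand meets $W$ if and
only if $\mu(\nu)\ge\la(\nu)-j$, and $\mathrm U(\fk)W$ is the sum of these
summands.
\end{proof}

The proposition splits the PBW filtration, and we use it to identify $Q^a$ with
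$Q$ as vector spaces. The product in $Q$ respects the grading by $n$. Hence it
maps $V_{\la,j}^*\otimes V^*_{\la',j'}$ to
$\bigoplus_{i\ge j+j'}V^*_{\la+\la',i}$, and the product in $Q^a$ is the component
\begin{equation}\label{prod}
V_{\la,j}^*\otimes V^*_{\la',j'}\longrightarrow V^*_{\la+\la',j+j'}
\end{equation}
of the product in $Q$. In particular, $j$ is a grading of the algebra $Q^a$, and
$K$ acts on $Q^a$ by algebra automorphisms. In the polynomial model of Section
$2$, the elements of $(V^{(n)}_{\la,j})^*\subset Q^a$ have degree $j$ in
$x\in\g_{-1}$ and degree $(n-j)/2$ in $z\in\g_{-2}$.

\begin{proof}[Proof of Theorem \ref{main}, part (1)]
Let $U\subset K$ be the maximal unipotent subgroup corresponding to the negative
roots. A $U$-invariant vector of weight $-\mu$ in $V_\la^*$ belongs to
$V^*_{\la,j}$ with $j=(\la-\mu)(\nu)$. The product in $Q$ of two such vectors is
again $U$-invariant, and the weights add. So this product is equal to its
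component \eqref{prod}. We obtain an equality of algebras
\[
(Q^a)^U=Q^U .
\]
Applying Theorem \ref{popov} first to $Q$ and then to $Q^a$, we see that $Q^a$ is a
finitely generated normal domain with rational singularities. In particular it is
Cohen--Macaulay. Its Hilbert series is that of the Gorenstein algebra $Q$. By
Stanley's theorem \cite[Theorem 4.4]{St}, the Gorenstein property of a graded
Cohen--Macaulay domain depends only on its Hilbert series. Hence $Q^a$ is
Gorenstein.
\end{proof}

For $0\ne\la\in\Lambda$, the algebra $Q^a_\la$ is the algebra of invariants of a
diagonalizable group acting on $Q^a$. It is therefore finitely generated and
normal, and it has rational singularities by Boutot's theorem \cite{Bo}. So it is
Cohen--Macaulay. By the Weyl dimension formula, its Hilbert function
$n\mapsto\dim V_{n\la}$ agrees for all $n\ge0$ with a polynomial of degree at most
$M$.

\begin{proof}[Proof of Theorem \ref{main}, part (3)]
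The affine cone over $\Fl^a_\la$ is $\mathrm{Spec}\,Q^a_\la$, which gives the first
assertion. The Cohen--Macaulay property gives the formula for $H^0$ and the
vanishing of $H^i$ for $0<i<\dim\Fl^a_\la$. The top cohomology vanishes for
$n\ge0$, because there the Hilbert function equals the Hilbert polynomial.
\end{proof}

\subsection{Quadratic relations}
\begin{lem}\label{finite}
There is $e\ge1$ such that for every nonzero $\la\in e\Lambda$ the algebra
$Q^a_\la$ is finite over the subalgebra generated by its elements of degree one.
\end{lem}
\begin{proof}
Let $f_1,\dots,f_r$ be homogeneous generators of $Q^a$, of nonzero degrees
$\gamma_1,\dots,\gamma_r\in\Lambda$. Choose $e$ so that it annihilates the torsion
of $\bZ\Lambda/\sum_{i\in S}\bZ\gamma_i$ for every subset $S$. Let
$\la\in e\Lambda$, and let $f$ be a monomial in the $f_i$ of degree $n\la$, $n>0$.
By Carath\'eodory's theorem, $\la=\sum_{i\in S}c_i\gamma_i$ with rational
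$c_i\ge0$, where the $f_i$, $i\in S$, occur in $f$ and their degrees are linearly
independent. By the choice of $e$, the $c_i$ are integers. The element
$\prod f_i^{c_i}$ has degree $\la$ and divides a power of $f$ in $Q^a_\la$. Thus the
quotient of $Q^a_\la$ by the ideal generated by the elements of degree one is
finite-dimensional. The graded Nakayama lemma completes the proof.
\end{proof}

\begin{lem}\label{koszul}
Suppose that $Q^a_\la$ is finite over the subalgebra generated by its elements of
degree one. Then $Q^a_{m\la}$ is Koszul for all $m\ge M$.
\end{lem}
\begin{proof}
Choose a system of parameters of degree one in $Q^a_\la$, and let $S$ be the
polynomial ring it generates. Since $Q^a_\la$ is Cohen--Macaulay, it is a direct
sum of modules $S(-i)$. Its Hilbert function is a polynomial of degree at most $M$
on all nonnegative integers, so only $0\le i\le M$ occur.

The Veronese algebra $C=\bigoplus_nS_{nm}$ is Koszul, and the $C$-modules
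$\bigoplus_nS_{nm+r}$, $0\le r<m$, have linear resolutions \cite{ABH}. For
$m\ge M$, the $C$-module $Q^a_{m\la}$ is a direct sum of $C$ and of such modules
shifted by one. Hence $\mathrm{Tor}^C_p(Q^a_{m\la},\bC)$ is concentrated in degrees
at most $p+1$ for all $p$. A connected graded algebra that receives a
homomorphism with this property from a Koszul algebra is Koszul
\cite[Chapter 2, \S5]{PP}.
\end{proof}

Part (2) of Theorem \ref{main} follows from Lemmas \ref{finite}, \ref{koszul} and
\ref{flat}.

\begin{proof}[Proof of Proposition \ref{odd}]
Here $\fk$ is $\msl_8$ or $\so_{16}$, so the involution is the split one. By the
Cartan--Helgason theorem \cite[Chapter V, Theorem 4.1]{He}, the module $V_{r\om}$
has a nonzero $K$-invariant vector if and only if $r$ is even. Since $\fk$ is
simple, $\mu(\nu)>0$ for every nonzero dominant weight $\mu$ of $K$. So the degrees
$j$ that occur in $V_{r\om}$ satisfy $j\le r\om(\nu)$, and equality is attained if
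and only if $r$ is even.

Let $m$ be odd and $n>0$ even. By \eqref{prod}, products of $n$ elements of
$(V^a_{m\om})^*$ involve only degrees $j<nm\,\om(\nu)$. Hence they do not span
$(V^a_{nm\om})^*$. The Hilbert functions of $\Fl^a_{m\om}$ and $\Fl_{m\om}$
therefore differ at every even $n>0$.
\end{proof}

\section{Orthogonal Grassmannians}
In this section we prove Theorem \ref{orth}. We have $J=\{k\}$ and
$\fk=\so_{2k}\oplus\so_{N-2k}$. The element $\nu$ lies in $\so_{2k}$, and
$\mu(\nu)=\mu_1+\dots+\mu_k$ for a weight $(\mu_1,\dots,\mu_k)$ of $\so_{2k}$. So the
grading by $j$ is diagonal in a Gelfand--Tsetlin basis. We combine this with
two known ideas: the triangularity of products in such bases, which underlies
toric degenerations of branching algebras (compare \cite{HJ}), and Hibi's
straightening law \cite{Hi}.

\subsection{Patterns}
Fix a standard chain $\so_N\supset\so_{N-1}\supset\dots\supset\so_2$ passing through
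our $\so_{2k}$. Each step has multiplicity free branching (see \cite{Mo}). A
\emph{pattern} of degree $m$ is a sequence
$\Gamma=(\Gamma_N,\dots,\Gamma_2)$, where $\Gamma_i\in\bZ^{\lfloor i/2\rfloor}$,
$\Gamma_N=(m^k,0,\dots,0)$, and
\begin{gather*}
\Gamma_{2r+1,1}\ge\Gamma_{2r,1}\ge\Gamma_{2r+1,2}\ge\dots\ge
\Gamma_{2r+1,r}\ge|\Gamma_{2r,r}|,\\
\Gamma_{2r,1}\ge\Gamma_{2r-1,1}\ge\Gamma_{2r,2}\ge\dots\ge
\Gamma_{2r-1,r-1}\ge|\Gamma_{2r,r}|.
\end{gather*}
The patterns of degree $m$ label the Gelfand--Tsetlin basis of $V_{m\om_k}$. Let
$X_\Gamma$ be the dual basis. The element $X_\Gamma$ is homogeneous of degree
$j(\Gamma)=mk-\sum_r\Gamma_{2k,r}$. We set
$w(\Gamma)=\sum_i\langle\Gamma_i,2\rho_i^\vee\rangle$, where $2\rho_i^\vee$ is the
sum of the positive coroots of $\so_i$. A sum of two patterns is a pattern, and
both $j$ and $w$ are additive.

\begin{lem}\label{tri}
In $Q^a$, the product $X_\Gamma X_{\Gamma'}$ is a nonzero multiple of
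$X_{\Gamma+\Gamma'}$ plus a linear combination of elements $X_{\Gamma''}$ with
$w(\Gamma'')<w(\Gamma+\Gamma')$.
\end{lem}
\begin{proof}
By \eqref{prod} and the additivity of $j$, it is enough to prove this in $Q$. If
$X_{\Gamma''}$ occurs in the product, then for each $i$ the $\so_i$-module with
highest weight $\Gamma''_i$ occurs in the tensor product of those with highest
weights $\Gamma_i$ and $\Gamma_i'$. So $\Gamma''_i\le\Gamma_i+\Gamma'_i$ in the
dominance order. This gives the inequality for $w$ unless
$\Gamma''=\Gamma+\Gamma'$.

Let $W_i(\Gamma)$ be the irreducible $\so_i$-module generated by $X_\Gamma$. We show
by descending induction on $i$ that the component
\[
W_i(\Gamma)\otimes W_i(\Gamma')\longrightarrow W_i(\Gamma+\Gamma')
\]
of the product is nonzero. This is clear for $i=N$. If it holds for $i$, then this
map is the Cartan product up to a scalar, so it kills no nonzero decomposable
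tensor. Apply it to the $\so_{i-1}$-lowest weight vectors of $W_{i-1}(\Gamma)$ and
$W_{i-1}(\Gamma')$. The result is a nonzero lowest weight vector of weight
$-\Gamma_{i-1}-\Gamma'_{i-1}$. Since the branching is multiplicity free, it
generates $W_{i-1}(\Gamma+\Gamma')$. This is the induction step. The case $i=2$
says that the coefficient of $X_{\Gamma+\Gamma'}$ is nonzero.
\end{proof}

\subsection{Standard monomials}
The patterns of degree one have entries $0,\pm1$. For such patterns we write
$\Theta\succeq\Theta'$ if $\Theta'$ is obtained from $\Theta$ by replacing some
entries with zeros. A monomial $X_{\Theta_1}\cdots X_{\Theta_m}$ is called
\emph{standard} if $\Theta_1\succeq\dots\succeq\Theta_m$.

\begin{proof}[Proof of Theorem \ref{orth}]
Let $\Gamma$ have degree $m$. For $1\le s\le m$, define $\Theta_s$ by replacing each
entry $a$ of $\Gamma$ with its sign if $|a|\ge s$, and with zero otherwise. This
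operation preserves the defining inequalities, so $\Theta_s$ is a pattern of
degree one. We get a decomposition $\Gamma=\Theta_1+\dots+\Theta_m$ with
$\Theta_1\succeq\dots\succeq\Theta_m$, and it is clearly the only one. By Lemma
\ref{tri}, the standard monomials of degree $m$ are related to the $X_\Gamma$ by an
invertible triangular matrix. So they form a basis of $(V^a_{m\om_k})^*$. In
particular, $\om_k$ is flat.

Let $|\Theta|$ be the number of nonzero entries of $\Theta$. We order the monomials
$\prod X_{\Theta_s}$ of a given degree by comparing lexicographically the triples
\[
\Bigl(\sum_sw(\Theta_s),\ \sum_s|\Theta_s|,\ -\sum_s|\Theta_s|^2\Bigr),
\]
and we refine this to a monomial order. Let $\Gamma,\Gamma'$ be incomparable
patterns of degree one, and write $\Gamma+\Gamma'=\Theta_1+\Theta_2$ with
$\Theta_1\succeq\Theta_2$. Lemma \ref{tri} gives a relation
\begin{equation}\label{str}
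X_\Gamma X_{\Gamma'}=c\,X_{\Theta_1}X_{\Theta_2}
+(\text{standard monomials with smaller }w).
\end{equation}
If $\Gamma$ and $\Gamma'$ have opposite nonzero entries in some position, then
$|\Theta_1|+|\Theta_2|<|\Gamma|+|\Gamma'|$. Otherwise the supports of $\Theta_1$ and
$\Theta_2$ are the union and the intersection of two incomparable sets. Then the
sum of the sizes is unchanged and the sum of their squares increases. In both
cases $X_\Gamma X_{\Gamma'}$ is the leading monomial of \eqref{str}.

Every nonstandard monomial is divisible by such a leading monomial, and the
standard monomials are linearly independent. Hence the relations \eqref{str} form
a Gr\"obner basis. They belong to $R^a_{\om_k}$ by Lemma \ref{flat}. An algebra with
a quadratic Gr\"obner basis is Koszul, and so are its Veronese subalgebras
\cite{PP}. Thus Lemma \ref{flat} applies to all the weights $m\om_k$.
\end{proof}

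\section{Adjoint varieties}
In this section we prove Theorem \ref{adj}. Now $\nu$ is the coroot of $\theta$,
the space $\g_{-2}$ is a line, and $\fk=\msl_2\oplus\fl$, where $\fl$ is
$\mathfrak{sp}_6$, $\msl_6$, $\so_{12}$ or $\mathfrak e_7$, respectively. Let
$L\subset G$ be the connected subgroup with Lie algebra $\fl$. We use coordinates
$x\in\g_{-1}$ and $z\in\bC\simeq\g_{-2}$ on $\fu$.

The components of $V_\theta=\g$ with $j=0,1,2$ are $\msl_2$, $\g_1\oplus\g_{-1}$ and
$\fl$. It follows that $(V^a_\theta)^*$ is spanned by
\begin{equation}\label{gens}
1,\ z,\ z^2;\qquad \ell(x),\ z\ell(x)\quad(\ell\in\g_{-1}^*);\qquad
\text{the coordinates of }\xi(x),
\end{equation}
where $\xi(x)=[x,[x,v_\theta]]\in\fl$. Let $\cI\subset\bC[\g_{-1}]$ be the ideal
generated by the coordinates of $\xi$.

Let $Z\subset\g_{-1}$ be the closure of the $L$-orbit of a highest weight vector.
This vector is a root vector for the simple root on whose coroot $\theta$ takes the
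value $1$. Since $L$ fixes $v_{m\theta}$, we have
\begin{equation}\label{nil}
a^{m+1}v_{m\theta}=0\qquad\text{for all }a\in Z .
\end{equation}
In particular, $\xi$ vanishes on $Z$.

\subsection{Polynomials vanishing along $Z$}
We recall the standard description of the $L$-module $\g_{-1}$; see \cite{LM}. It
carries an invariant symplectic form $\langle\ ,\ \rangle$, and
\[
\g_{-1}=\bC\oplus\cA\oplus\cA\oplus\bC,
\]
where $\cA$ is a simple Jordan algebra of rank three. The summands are the
eigenspaces, with eigenvalues $3,1,-1,-3$, of an element $h\in\fl$. The centralizer
$L_0$ of $h$ is a Levi subgroup with one-dimensional center. The cone $Z$ is the
closure of the set of multiples of the vectors
\[
b(y)=(1,\,y,\,y^\#,\,\det y),\qquad y\in\cA,\quad y^\#=\det(y)\,y^{-1}.
\]
We normalize the form by $\langle b(0),b(y)\rangle=\det y$.

The group $L$ has a maximal unipotent subgroup $U_L=\cA\rtimes U_0$. Here $\cA$ acts
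on the vectors $b(y)$ by translations of $y$, and $U_0\subset L_0$ acts linearly on
$y$. The $U_0$-invariant polynomials on $\cA$ form a polynomial ring in the leading
principal minors $\delta_1,\delta_2,\delta_3=\det$, whose weights are linearly
independent \cite[Chapter XI]{FK}.

The $U_L$-invariants on $\g_{-1}$ were determined by Brion \cite{Br}. We need their
orders of vanishing along $Z$, and we argue directly.

\begin{lem}\label{slice}
Let $g\neq0$ be a $U_L$-invariant weight vector in $\bC[\g_{-1}]$, homogeneous of
degree $j$, with order of vanishing exactly $n$ along $Z$. Then
\begin{equation}\label{res}
g(\al b(0)+\be b(y))=(\al\be)^n\,\psi(\al,\be)\,
\delta_1^{c_1}\delta_2^{c_2}\delta_3^{c_3},
\end{equation}
where $\psi(1,0)\ne0$, $\psi(\be,\al)=(-1)^{c_1+c_3}\psi(\al,\be)$, and
\[
c_1+c_2+c_3\le n,\qquad c_1+2c_2+3c_3\ge2n .
\]
\end{lem}
\begin{proof}
The coefficients of the monomials $\al^{j-i}\be^i$ on the left of \eqref{res} are
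$U_0$-invariant polynomials in $y$, all of the same weight. So the left side equals
$\phi(\al,\be)\delta_1^{c_1}\delta_2^{c_2}\delta_3^{c_3}$ for a binary form $\phi$.
Invariance under translation by $-y$ gives
$\phi(\be,\al)=(-1)^{c_1+c_3}\phi(\al,\be)$.

The orbit $\bC^*U_L\,b(0)$ is open in $Z$, so $g$ has order $n$ at each of its
points. The leading form of $g$ at $b(0)$ is therefore a nonzero form of degree $n$
on the normal space to $Z$, that is, on the last two summands $\cA\oplus\bC$. Its
value at $(y^\#,\det y)$ is not identically zero, because the multiples of these
vectors are dense in $\cA\oplus\bC$. Hence $\be^n$ is the exact power of $\be$
dividing $\phi$. Together with the symmetry, this gives \eqref{res}.

The coefficient of $\al^{j-n}\be^n$ is a form of degree $n$ in $(y^\#,\det y)$. So
its degree $c_1+2c_2+3c_3$ in $y$ is at least $2n$. For
$y=\mathrm{diag}(y_1,y_2,y_3)$, its degree in $y_1$ is $c_1+c_2+c_3$. This is at most
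$n$, since $y^\#$ and $\det y$ have degree one in $y_1$.
\end{proof}

\begin{lem}\label{symb}
A polynomial on $\g_{-1}$ that vanishes to order at least $n$ along $Z$ belongs to
$\cI^n$.
\end{lem}
\begin{proof}
We first construct some $U_L$-invariant elements in the powers of $\cI$. Let
$a,b\in Z$ with $\Delta=\langle a,b\rangle\ne0$. Such a pair is $L$-conjugate to a
pair of vectors from the first and last summands of $\g_{-1}$. The tangent spaces
to $Z$ at these two vectors span $\g_{-1}$, so the sums $x=a+b$ are dense.

Since $\xi$ is quadratic and vanishes on $Z$, the element $\xi(a+b)$ depends
bilinearly on $a$ and $b$. For $a,b$ in the first and last summands it is
$L_0$-invariant, hence proportional to $\Delta h$. The factor is nonzero because
$\xi\ne0$. After rescaling $\xi$, the operator $\xi(x)$ on $\g_{-1}$ thus has
eigenvalues $\pm3\Delta$ and $\pm\Delta$, with $\xi(x)a=3\Delta a$ and
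$\xi(x)b=-3\Delta b$. The projectors onto these two eigenlines are
\[
\pi_a=\Delta^{-1}\langle\,\cdot\,,b\rangle a,\qquad
\pi_b=-\Delta^{-1}\langle\,\cdot\,,a\rangle b .
\]
The function $q=\Delta^2$ is proportional to $\mathrm{tr}\,\xi^2$, and
\[
\xi x=3\Delta(a-b),\quad \xi^2-q=8\Delta^2(\pi_a+\pi_b),\quad
\xi(\xi^2-q)=24\Delta^3(\pi_a-\pi_b).
\]
Hence the coordinates of $\Delta(a-b)$, of $\Delta(a\otimes b-b\otimes a)$ and of
$\Delta^2(a\otimes b+b\otimes a)$ are polynomials in $x$ that lie in $\cI$, $\cI^2$
and $\cI^3$, respectively.

Let $\ell_0$ be the first coordinate on $\g_{-1}$, and let $\ell_1$ be $\delta_1$
applied to the second summand. Both $\ell_0$ and $\ell_0\wedge\ell_1$ are
$U_L$-invariant. We obtain the following invariant weight vectors. The last column
gives their values for $a=\al b(0)$ and $b=\be b(y)$.
\[
\begin{array}{lll}
f_1=\ell_0(x) & & \al+\be\\
f_3=\Delta\,\ell_0(a-b) & \in\cI\quad & \al\be(\al-\be)\,\delta_3\\
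f_4=\Delta\,(\ell_0(a)\ell_1(b)-\ell_1(a)\ell_0(b)) & \in\cI^2\quad &
(\al\be)^2\,\delta_1\delta_3\\
q=\Delta^2 & \in\cI^2 & (\al\be)^2\,\delta_3^2\\
f_6=\Delta^2\,\ell_0(a)\ell_0(b) & \in\cI^3 & (\al\be)^3\,\delta_3^2
\end{array}
\]
Let also $f_2\in\cI$ be the $U_L$-invariant coordinate of $\xi$. Lemma \ref{slice}
with $j=2$ and $n\ge1$ forces $n=1$ and $(c_1,c_2,c_3)=(0,1,0)$. So we may assume that
the value of $f_2$ is $\al\be\,\delta_2$.

The two ideals compared in the lemma are graded and $L$-stable. It is therefore
enough to show that every $g$ as in Lemma \ref{slice} lies in $\cI^n$. We use
descending induction on $n\le j/2$. Define integers $i,r,s$ and
$\varepsilon\in\{0,1\}$ by
\[
i=n-c_1-c_2-c_3,\qquad 2r+\varepsilon=c_1+2c_2+3c_3-2n,\qquad s=j-2n-\varepsilon .
\]
By Lemma \ref{slice}, $i,r\ge0$. Also $s\ge0$: if $\varepsilon=1$, then $\psi$ is
antisymmetric, so its degree $j-2n$ is positive. The product
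\[
g'=f_1^{s}f_2^{c_2}f_3^{\varepsilon}f_4^{c_1}q^{r}f_6^{i}
\]
lies in $\cI^n$, because $c_2+\varepsilon+2c_1+2r+3i=n$. Since
$\varepsilon+c_1+2r+2i=c_3$, its value at $\al b(0)+\be b(y)$ is
\[
(\al\be)^n(\al+\be)^s(\al-\be)^\varepsilon\,
\delta_1^{c_1}\delta_2^{c_2}\delta_3^{c_3}.
\]
So $g'$ has the same degree and weight as $g$. By Lemma \ref{slice}, the difference
$g-\psi(1,0)g'$ is zero or has order greater than $n$. By induction it lies in
$\cI^{n+1}$.
\end{proof}

\subsection{Flatness and equations}
\begin{proof}[Proof of Theorem \ref{adj}, part (1)]
The space $(V^a_{m\theta})^*$ is spanned by polynomials $z^cg(x)$ with $g$
homogeneous, say of degree $j$. The subalgebra $\msl_2$ acts on $V_{m\theta,j}$ with
highest weight $2m-j$. Hence $0\le c\le2m-j$. By \eqref{nil}, the operator $a^{m+1}$
is zero on $V^a_{m\theta}$ for $a\in Z$, so $g(x+ta)$ has degree at most $m$ in $t$.
By homogeneity, $g$ vanishes to order at least $j-m$ along $Z$.

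We check that $z^cg$ is a sum of products of $m$ generators \eqref{gens}. If
$j\le m$, we use $j$ factors of the form $\ell$ or $z\ell$ and $m-j$ factors from
$\{1,z,z^2\}$. If $j>m$, then $g\in\cI^{j-m}$ by Lemma \ref{symb}, and we use $j-m$
coordinates of $\xi$ and $2m-j$ factors of the form $\ell$ or $z\ell$. In both cases
all exponents $0\le c\le2m-j$ can be obtained. Thus $Q^a_\theta$ is generated in
degree one, and so are its Veronese subalgebras. Lemma \ref{koszul} shows that
one can take $e=1$.
\end{proof}

\begin{example}
In type $E_8$ the components of $(V^a_{2\theta})^*$ with $j=0,\dots,4$ have dimensions
$5$, $4\cdot56$, $3\cdot1596$, $2\cdot6536$ and $8911$. Their sum is
$27000=\dim V_{2\theta}$.
\end{example}

\begin{proof}[Proof of Theorem \ref{adj}, part (2)]
Let $\bP(\fl)\subset\bP(V^a_\theta)$ be the subspace on which the coordinates with
$j<2$ vanish. Let $Y\subset\fl$ be the closure of $\xi(\g_{-1})$. By the proof of
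Lemma \ref{symb}, it is the closure of $\bC^*\mathrm{Ad}(L)h$.

The ideal of $\Fl^a_\theta$ is homogeneous with respect to $j$. A form of degree $m$
with $j<2m$ vanishes on $\bP(\fl)$. A form of degree $m$ with $j=2m$ involves only
the coordinates on $\fl$, and it belongs to the ideal if and only if it vanishes on
$Y$. Hence $\Fl^a_\theta\cap\bP(\fl)=\bP(Y)$, while the zero set of $R^a_\theta$ meets
$\bP(\fl)$ in the intersection of all quadrics containing $\bP(Y)$.

In type $E_8$, the module $S^2\fl^*$ has three irreducible summands, of dimensions
$1$, $1539$ and $7371$. Its image in $\bC[\g_{-1}]$ contains the $U_L$-invariant
vectors $q$, $f_4$ and $f_2^2$, which have distinct weights. So no nonzero quadric
vanishes on $Y$. The zero set of $R^a_\theta$ therefore contains
$\bP(\fl)=\bP^{132}$.

In type $E_7$ we have $\fl=\so_{12}$. The irreducible summands of $S^2\fl^*$ have
the distinct dimensions $1$, $77$, $495$ and $1638$, so each of them is stable under
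$O_{12}$. Hence so is the intersection of the quadrics containing $Y$. The
centralizer of $h$ is $\mathfrak{gl}_6$, so $h^2$ is a nonzero scalar on $\bC^{12}$.
It follows that an identity $\mathrm{Pf}(\eta)=\kappa\,(\mathrm{tr}\,\eta^2)^3$ with
$\kappa\ne0$ holds for all $\eta\in Y$. A reflection in $O_{12}$ changes the sign of
the Pfaffian, so it moves $h$ out of $Y$. Thus $Y$ is not an intersection of
quadrics.
\end{proof}

\end{document}
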